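\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\hs}{\hat s}
\newcommand{\hu}{\hat u}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Graviton-Photon Factorization Beyond Spin One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For minimally coupled targets of spin $S\le1$, the amplitudes for graviton photoproduction and gravitational Compton scattering are kinematic multiples of the QED Compton amplitude. We find every target for which this can happen at tree level, allowing any spin, any Hermitian multipole couplings and any contact terms, but no degenerate partner states. Factorization extends to spin 1 with arbitrary quadrupole moments, and to spins $3/2$ and $2$ with non-minimal higher moments that we give explicitly. It is impossible for $S\ge5/2$. For every spin, with $g=2$ and arbitrary higher moments common to both forces, we construct all three amplitudes in closed form. The two gravitational amplitudes remain proportional to each other, and one polynomial measures their departure from QED. We also show that the analogous non-Abelian relation already fails at spin $3/2$.
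\end{abstract}

\section{Introduction}

Feynman diagrams with gravitons are much longer than their electromagnetic counterparts, yet their sum can be just as simple. Let $A_S$ be the Compton amplitude of a target of mass $m$, charge $e$ and spin $S$. For low spins the amplitudes for graviton photoproduction and gravitational Compton scattering are
\begin{equation}\label{fact}
M^{\rm photo}_S=H\,A_S\,,\qquad M^{\rm grav}_S=Y A_0\,A_S\,,
\end{equation}
where $H$ and $Y$ are kinematic factors independent of $S$. These relations go back to the work of Choi, Shim and Song~\cite{CSS} and of Holstein~\cite{Holstein}. Bjerrum-Bohr, Holstein, Plant\'e and Vanhove~\cite{BHPV} verified them for a spin-1 target with the couplings of a $W$ boson and used them to obtain the cross sections. The value $g=2$ of the gyromagnetic ratio is known to be required~\cite{Holsteing,GLP}.

Much has since been learned about higher spins. The minimal amplitudes of Arkani-Hamed, Huang and Huang~\cite{AHH} have spurious poles above spin 1 in QED and above spin 2 in gravity. At spins $3/2$ and $2$ the minimal gravitational amplitude is a product of two \emph{spinning} gauge theory amplitudes~\cite{JO,BG}. This differs from Eq.~\eqref{fact}, since neither factor is the Compton amplitude of the target. Amplitudes without spurious poles are known for minimal couplings at any spin~\cite{CHKL,CJP,AHHe,rootKerr,Kerr}, and classically for generic multipoles~\cite{Haddad,SV}. The classical Kerr amplitude of ref.~\cite{BCS} contains a remainder, in addition to a double-copy term, from cubic order in spin. Photoproduction on a Kerr--Newman black hole has been computed through quadratic order~\cite{Zheng}, and its factorization at linear order is used in ref.~\cite{TK}.

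The work closest to ours is that of Vazquez-Holm and Luna~\cite{VHL}, who imposed color-kinematics duality on an ansatz for classical amplitudes with free Wilson coefficients. They found that the dipole is fixed and the quadrupole is free, and they found no solution at cubic order in spin. To our knowledge it has remained open whether Eq.~\eqref{fact} can hold for any target with $S>1$.

In this paper we settle that question at finite mass and spin, without an ansatz. Let $C_j$ be the coefficient of the electromagnetic $2^j$-pole moment, for $1\le j\le2S$, normalized so that minimal coupling has $C_j=1$. The real part of $C_j$ conserves parity, the imaginary part violates it, and $\re C_1=g/2$. We assume that no other state of mass $m$ is exchanged. Our main result is the following.

\medskip
\noindent\emph{Contact terms can be chosen so that either relation in Eq.~\eqref{fact} holds for all helicities if and only if $S\le2$, the gravitational multipole coefficients equal the $C_j$, and}
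\begin{align}
C_1&=1 &&(S\ge\tfrac12)\,,\label{c1}\\
\re C_3&=3\big(\re C_2-|C_2|^2-1\big) &&(S\ge\tfrac32)\,,\label{c3}\\
3C_4-\bar C_4&=4C_3\big(1-3\bar C_2\big)+6|C_2|^2-12C_2 &&(S=2)\,.\label{c4}
\end{align}
\emph{Both relations can then be satisfied with the same $A_S$.}
\medskip

When parity is conserved there is thus a one-parameter family at each of the spins $1$, $3/2$ and $2$, with
\begin{equation}\label{family}
C_3=-3\big(C_2^2-C_2+1\big)\,,\qquad C_4=18C_2^3-21C_2^2+18C_2-6\,.
\end{equation}
Since $C_3$ is negative, the solutions above spin 1 are never minimally coupled.

Part of Eq.~\eqref{fact} survives at all spins. For any $S$, and any coefficients $C_j$ common to both forces with $C_1=1$, we construct amplitudes with only physical poles that obey
\begin{equation}\label{allspin}
M^{\rm grav}_S=\frac{YA_0}{H}\,M^{\rm photo}_S\,,
\end{equation}
and we give $M^{\rm photo}_S-HA_S$ in closed form.

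Section~\ref{sec:review} collects the kinematics and the couplings, and section~\ref{sec:compton} gives the general Compton amplitude. In section~\ref{sec:grav} we construct the gravitational amplitudes and reduce factorization to one polynomial identity. We solve that identity in section~\ref{sec:targets}, where we also treat the non-Abelian case. Section~\ref{sec:cross} gives the relations among cross sections. The algebra that excludes $S\ge5/2$ is in Appendix~A.

\section{Brief Review of Kinematics and Couplings}\label{sec:review}

We work in four dimensions at tree level, at orders $e^2$, $e\kappa$ and $\kappa^2$ for the three processes, with $\kappa^2=32\pi G$. The massless vertices are those of Einstein--Maxwell theory. We set $m=1$ until section~\ref{sec:cross}.

The target has incoming momentum $p$, which we hold fixed. Both massless momenta $k_1,k_2$ and their helicities are taken incoming, and
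\begin{equation}\label{shell}
\hs=2p\cdot k_1\,,\qquad \hu=2p\cdot k_2\,,\qquad t=2k_1\cdot k_2\,,\qquad \hs+\hu+t=0\,.
\end{equation}
We use the four undotted spinors $\lambda_i=|i\ra$ and $\mu_i=p|i]$, so that $k_ip=-|\lambda_i\ra\la\mu_i|$ as a $2\times2$ matrix. Their brackets include
\begin{equation}
\hs=\la\lambda_1\mu_1\ra\,,\quad \hu=\la\lambda_2\mu_2\ra\,,\quad
\alpha=\la\lambda_1\lambda_2\ra\,,\quad \beta=\la\mu_1\mu_2\ra\,,\quad X=\la\lambda_2\mu_1\ra\,.
\end{equation}
Thus $\alpha=\la12\ra$, $\beta=[21]$ and $X=\la2|p|1]$. Since $t=\alpha\beta$, the surface $t=0$ has two branches for complex momenta.

We call an amplitude \emph{admissible} if it is a Lorentz covariant, Bose symmetric polynomial in the spinors divided by the physical propagators, and if its residues are the products of the three-point amplitudes. Contact terms of any dimension are allowed. The question is whether there is an admissible $A_S$ for which $HA_S$, or $YA_0A_S$, is also admissible.

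For a scalar target the answer is yes~\cite{CSS,Holstein}. Up to helicity phases (see also ref.~\cite{TK}),
\begin{equation}\label{scalar}
A_0^{+-}=\frac{2e^2X^2}{\hs\hu}\,,\qquad A_0^{--}=\frac{2e^2\alpha^2}{\hs\hu}\,,\qquad Y=\frac{\kappa^2}{16e^4}\frac{\hs\hu}{t}\,,
\end{equation}
and
\begin{equation}\label{H}
H=\frac{\kappa}{2\sqrt2\,e}\times
\begin{cases}X/\alpha & \text{for a graviton of helicity $+2$ on leg 1},\\
X/\beta & \text{for a graviton of helicity $-2$ on leg 2}.\end{cases}
\end{equation}
All other helicities follow by relabeling the legs or by exchanging dotted and undotted spinors.

For spin $S=n/2$ we use the chiral basis~\cite{AHH,OS}, with initial and final polarizations $\psi^{\otimes n}$ and $\chi^{\otimes n}$ made from undotted spinors. We set $\la\chi\psi\ra=1$. Any polynomial of degree at most $n$ in quantities bilinear in $\chi$ and $\psi$ is then a spin-$S$ matrix element, once powers of $\la\chi\psi\ra$ are restored.

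The general amplitude for absorbing one photon of helicity $\pm1$ is the scalar amplitude times a polynomial $T_\pm(x)$ of degree at most $n$ in $x=\la\chi|kp|\psi\ra$~\cite{AHH,CHKL}. We write
\begin{equation}\label{T}
\begin{split}
T_+(x)&=\sum_{j=0}^n\binom nj C_j\Big(1+\frac x2\Big)^{n-j}\Big(-\frac x2\Big)^j,\\
T_-(x)&=\sum_{j=0}^n\binom nj \bar C_j\Big(1+\frac x2\Big)^{n-j}\Big(\frac x2\Big)^j,
\end{split}
\end{equation}
with $C_0=1$. The matrix $1+kp/2$ is the boost from $p$ to $p+k$, so the $j$th term is the usual spin multipole $(\pm k\cdot S/m)^j/j!$~\cite{LS,GOV}. Hermiticity makes the coefficients for the two helicities complex conjugates. Minimal coupling gives $T_+=1$ and $T_-=(1+x)^n$. The graviton vertex has the same form, with coefficients that are at first independent of the $C_j$.

It is convenient to treat the coefficients as moments of two formal variables $a$ and $b$. Define a linear functional on polynomials by
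\begin{equation}\label{moments}
\E\big[(1-2a)^i(2b-1)^j\big]=C_i\bar C_j\,,
\end{equation}
where the values of $C_j$ for $j>n$ will play no role. Then
\begin{equation}
T_+(x)=\E\,(1+ax)^n\,,\qquad T_-(x)=\E\,(1+bx)^n\,,
\end{equation}
and $C_1=1$ is equivalent to $\E\,a=0$, $\E\,b=1$.

\section{Compton Scattering}\label{sec:compton}

For each process we let $\Phi$ denote the ratio of the spin-$S$ amplitude to the scalar amplitude with the same helicities. Eq.~\eqref{fact} says that the three processes have the same $\Phi$.

For a spinor $\lambda$ write $\lambda^L=\la\chi\lambda\ra$ and $\lambda^R=\la\lambda\psi\ra$. We need the bilinears
\begin{align}
x&=\la\chi|k_1p|\psi\ra=-\lambda_1^L\mu_1^R\,, & \ell&=\la\chi|k_2k_1|\psi\ra=\beta\lambda_2^L\lambda_1^R\,,\nonumber\\
y&=\la\chi|k_2p|\psi\ra=-\lambda_2^L\mu_2^R\,, & \ell'&=\la\chi|k_1k_2|\psi\ra=-\beta\lambda_1^L\lambda_2^R\,,
\end{align}
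which obey $\ell+\ell'=t$. We put $z=x+y$.

Consider first the helicities $(+-)$. In the chiral basis the sum over intermediate spin states is matrix multiplication. At $\hs=0$ the matrices $p$ and $k_1$ anticommute, so
\begin{equation}
\big[1+b\,k_2(p+k_1)\big]\big[1+a\,k_1p\big]=1+a\,k_1p+b\,k_2p+b(1-a)\,k_2k_1\,.
\end{equation}
The crossed channel is similar. The residues are therefore correct when $\Phi=\Phi_s$ at $\hs=0$ and $\Phi=\Phi_u$ at $\hu=0$, where
\begin{align}
\Phi_s&=\E\big[1+ax+by+b(1-a)\ell\big]^n=\phi+\ell D_s+\ell^2K_s\,,\nonumber\\
\Phi_u&=\E\big[1+ax+by+a(1-b)\ell'\big]^n=\phi+\ell' D_u+\ell'^2K_u\,.\label{su}
\end{align}
These expansions define the polynomials $K_s(x,y,\ell)$ and $K_u(x,y,\ell')$, of degree at most $n-2$, with
\begin{align}
\phi&=\E\,(1+ax+by)^n\,,\nonumber\\
D_s&=n\,\E\big[b(1-a)(1+ax+by)^{n-1}\big]\,,\nonumber\\
D_u&=n\,\E\big[a(1-b)(1+ax+by)^{n-1}\big]\,.\label{D}
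\end{align}

Because $A_0^{+-}$ contains $X^2$, the ratio $\Phi$ may have a double pole in $X$. We introduce three bilinears with a simple pole,
\begin{equation}
W=-\frac{\lambda_2^L\mu_1^R}{X}\,,\qquad Z=\frac{\beta\,\lambda_2^L\lambda_2^R}{X}\,,\qquad W'=1+Z-W\,.
\end{equation}
The Schouten identities
\begin{equation}\label{schouten}
X\lambda_1=\hs\lambda_2-\alpha\mu_1\,,\qquad X\mu_2=\hu\mu_1-\beta\lambda_2
\end{equation}
give
\begin{equation}
x=\hs W+\frac{\alpha\mu_1^L\mu_1^R}{X}\,,\quad y=\hu W+Z\,,\quad \ell=tW+\hs Z\,,\quad \ell'=tW'+\hu Z\,.
\end{equation}
On the four surfaces where poles can occur, these relations reduce to
\begin{equation}\label{table}
\begin{array}{llll}
\hs=0:\quad & -\hu W=\ell\,,\quad & Z=y+\ell\,,\quad & \\
\hu=0: & -\hs W'=\ell'\,, & Z=y\,, & \\
\beta=0: & \hs W=-y\,, & Z=0\,, & \ell=\ell'=0\,,\\
\alpha=0: & \hs W=x\,, & Z=z\,, & \ell=-\ell'=\hs z\,,
\end{array}
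\end{equation}
with $\hu=-\hs$ in the last two lines. The first two lines show that
\begin{equation}\label{born}
\Phi_B^{+-}=\phi-\hu W\,(D_s+\ell K_s)-\hs W'\,(D_u+\ell'K_u)
\end{equation}
gives an admissible Compton amplitude for all values of the $C_j$.

For the helicities $(--)$ we replace $a$ in Eqs.~\eqref{su} and \eqref{D} by an independent copy $b'$ of $b$, with $\E[b'^ib^j]=\E[b^i]\,\E[b^j]$. A double pole in $\alpha$ is now allowed. The bilinears
\begin{equation}
U=\frac{\ell}{t}=\frac{\lambda_2^L\lambda_1^R}{\alpha}\,,\qquad U'=\frac{\ell'}{t}=-\frac{\lambda_1^L\lambda_2^R}{\alpha}=1-U
\end{equation}
give the admissible ratio
\begin{equation}\label{bornmm}
\Phi_B^{--}=\phi-\hu U\,(D_s+\ell K_s)-\hs U'\,(D_u+\ell'K_u)\,.
\end{equation}

In either helicity sector, every admissible Compton amplitude has the form
\begin{equation}\label{general}
A_S=A_0\,\Phi_B+\mathcal C\,,
\end{equation}
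with $\mathcal C$ a polynomial. To see this, note that at $\hs=0$ the substitution $\mu_2'=\mu_2-\beta\lambda_1$ is unimodular and turns Eq.~\eqref{shell} into $\la\lambda_2\mu_2'\ra=0$. That surface is thus a product of two irreducible quadrics, and $\hs$ generates a prime ideal in the ring of on-shell polynomials. The same is true of $\hu$. A numerator that vanishes on both surfaces is therefore divisible by $\hs\hu$.

\section{Gravitational Interactions}\label{sec:grav}

The residues of the gravitational amplitudes at $\hs=0$ and $\hu=0$ are again given by Eq.~\eqref{su}, with gravitational coefficients on the graviton legs. Put a graviton on leg 2 and set $\lambda_1=0$. Then $\Phi_s$ reduces to the three-point polynomial of that graviton. Either relation in Eq.~\eqref{fact} therefore forces the gravitational coefficients to equal the $C_j$, and we assume this equality from now on.

What is new in gravity is the pole at $t=0$. On the branch $\beta=0$ the massless vertex is made of angle brackets and its three helicities add up to $-2$. On the branch $\alpha=0$ they add up to $+2$. In each case this fixes the helicity of the exchanged photon or graviton. The residue is then the scalar residue times one of the polynomials $T_\pm$, evaluated for the momentum $k_1+k_2$:
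\begin{equation}\label{tcond}
\Phi^{+-}\big|_{\beta=0}=T_+(z)\,,\qquad \Phi^{+-}\big|_{\alpha=0}=T_-(z)\,,\qquad \Phi^{--}\big|_{\beta=0}=T_-(z)\,.
\end{equation}
Gravitational Compton scattering requires all three conditions. A single photoproduction amplitude sees only the branch displayed in Eq.~\eqref{H}. However, the same $A_S^{+-}$ serves for both graviton helicities, so all three conditions arise there too.

Each relation in Eq.~\eqref{fact} is thus equivalent to the same statement: \emph{the Compton ratio $A_S/A_0$ satisfies Eq.~\eqref{tcond} and its conjugate.}

\subsection{A necessary condition}\label{sec:necessary}

Define two polynomials in $x$ and $y$,
\begin{equation}\label{Delta}
\Delta_+=T_+(z)-\phi+y\,(D_s+D_u)\,,\qquad \Delta_-=T_-(z)-\phi-x\,(D_s+D_u)\,.
\end{equation}
Inserting Eq.~\eqref{table} into Eq.~\eqref{born}, we find that $\Phi_B^{+-}$ misses the required values by
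\begin{align}
T_+(z)-\Phi_B^{+-}\big|_{\beta=0}&=\Delta_++\hs D_u\,,\label{missp}\\
T_-(z)-\Phi_B^{+-}\big|_{\alpha=0}&=\Delta_-+\hs(1+z)D_u+\hs xz\,(K_u-K_s)\nonumber\\
&\quad-\hs^2z(1+z)K_u\,.\label{missm}
\end{align}
The polynomial $\mathcal C$ in Eq.~\eqref{general} has to supply both differences. At $t=0$ we have $A_0^{+-}=-2e^2(XW)^2/(\hs W)^2$, so that
\begin{equation}\label{Cvalues}
\begin{split}
\mathcal C\big|_{\beta=0}&=-2e^2(\lambda_2^L\mu_1^R)^2\,\frac{\Delta_++O(\hs)}{y^2}\,,\\
\mathcal C\big|_{\alpha=0}&=-2e^2(\lambda_2^L\mu_1^R)^2\,\frac{\Delta_-+O(\hs)}{x^2}\,.
\end{split}
\end{equation}

The two branches meet where all four spinors are parallel. Choose spinors with $\la\xi\xi'\ra=1$ and consider the two on-shell families
\begin{align}
\alpha=0:&\quad \lambda_i=c_i\xi\,,\quad \mu_1=d_1\xi+\epsilon c_2\xi'\,,\quad \mu_2=d_2\xi-\epsilon c_1\xi'\,,\nonumber\\
\beta=0:&\quad \mu_i=d_i\xi\,,\quad \lambda_1=c_1\xi+\epsilon d_2\xi'\,,\quad \lambda_2=c_2\xi-\epsilon d_1\xi'\,.\label{paths}
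\end{align}
For generic constants, $\hs=-\hu$ is nonzero and of order $\epsilon$ on both. As $\epsilon\to0$ they reach the same point, at which $\lambda_2^L\mu_1^R\ne0$, while $x=-c_1d_1\xi^L\xi^R$ and $y=-c_2d_2\xi^L\xi^R$ are arbitrary nonzero numbers. Since $\mathcal C$ is continuous, the two limits of Eq.~\eqref{Cvalues} agree. Factorization therefore requires the polynomial identity
\begin{equation}\label{master}
x^2\Delta_+(x,y)=y^2\Delta_-(x,y)\,.
\end{equation}
No contact term enters this condition. We shall see in section~\ref{sec:targets} that it implies $C_1=1$.

\subsection{Opposite helicities}

We now take $C_1=1$, leave the spin and the higher multipoles arbitrary, and construct the amplitudes. Both $\Delta_+(x,0)$ and $\Delta_-(0,y)$ vanish identically. Using $\E\,a=\E(1-b)=0$ we also have
\begin{align}
\partial_y\Delta_+\big|_{y=0}&=2n\,\E\big[a(1-b)(1+ax)^{n-1}\big]=0\,,\nonumber\\
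\partial_x\Delta_-\big|_{x=0}&=-2n\,\E\big[a(1-b)(1+by)^{n-1}\big]=0\,.
\end{align}
The same two averages show that $D_u$ vanishes at $y=0$ and at $x=0$. Finally, $\Delta_+=\Delta_-$ when $z=0$. It follows that
\begin{equation}\label{Omega}
R_+=\frac{\Delta_+}{y^2}\,,\qquad R_-=\frac{\Delta_-}{x^2}\,,\qquad J=\frac{D_u}{xy}\,,\qquad \Omega=\frac{R_--R_+}{z}
\end{equation}
are polynomials. The first two have degree at most $n-2$, and the last two at most $n-3$. Eq.~\eqref{master} says that $\Omega=0$.

Define
\begin{align}
Q&=W^2R_+-xWJ+ZW\big[(1+y)J+K_u-K_s\big]-Z(1+z)K_u\,,\nonumber\\
\Phi_\gamma^{+-}&=\Phi_B^{+-}-\hs\hu\,Q\,,\nonumber\\
\Phi_g^{+-}&=\Phi_\gamma^{+-}-\hs\hu\,W^2Z\,\Omega\,.\label{solution}
\end{align}
Every term has degree at most $n$ in the bilinears. The added terms vanish at $\hs=0$ and at $\hu=0$, so those residues are unchanged. On the other two surfaces $-\hs\hu=\hs^2$, and Eq.~\eqref{table} gives
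\begin{align}
\hs^2Q\big|_{\beta=0}&=y^2R_++\hs D_u\,,\nonumber\\
\hs^2Q\big|_{\alpha=0}&=x^2R_++\hs(1+z)D_u+\hs xz\,(K_u-K_s)-\hs^2z(1+z)K_u\,,
\end{align}
where we used $z(1+y)-x=y(1+z)$. The term with $\Omega$ contributes nothing at $\beta=0$, and $x^2(R_--R_+)$ at $\alpha=0$. Comparison with Eqs.~\eqref{missp} and \eqref{missm} shows that $\Phi_g^{+-}$ satisfies Eq.~\eqref{tcond}.

It remains to count powers of $X$. The ratio $\Phi_\gamma^{+-}$ has at most a double pole, which is cancelled by $A_0^{+-}$. The ratio $\Phi_g^{+-}$ has at most a triple pole. This is cancelled by the factor $X^3$ in $HA_0^{+-}$, and by the factor $X^4$ in $Y(A_0^{+-})^2$.

\subsection{Equal helicities}

For the helicities $(--)$ there is no further condition. The polynomial $T_-(z)-\phi$ vanishes at $x=0$ and at $y=0$, so we may write it as $xy\,r(x,y)$. Since $\E\,b=\E\,b'=1$, the polynomial $D_s$ vanishes at $x=0$, and
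\begin{equation}
x\,r(x,0)=n\,\E\big[(b'-1)(1+b'x)^{n-1}\big]=-D_s(x,0)\,.
\end{equation}
These facts and their images under $1\leftrightarrow2$ show that
\begin{equation}
r_s=\frac{xr+D_s}{xy}\,,\qquad r_u=\frac{yr+D_u}{xy}
\end{equation}
are polynomials of degree at most $n-3$. We take
\begin{equation}\label{solutionmm}
\Phi_\gamma^{--}=\Phi_g^{--}=\Phi_B^{--}-\hs\hu\,(yU'-xU)(U'r_u-Ur_s)\,.
\end{equation}
This ratio is Bose symmetric, has degree at most $n$, and has at most a double pole in $\alpha$.

At $\beta=0$, Eq.~\eqref{schouten} gives $\alpha\mu_1^R\mu_2^R=\hs(\lambda_1^R\mu_1^R+\lambda_2^R\mu_2^R)$. Multiplying by $\lambda_1^L\lambda_2^L/\alpha$, we obtain $xy=\hs(yU'-xU)$. Hence
\begin{align}
\Phi_g^{--}\big|_{\beta=0}&=\phi+\hs(UD_s-U'D_u)+\hs xy\,(U'r_u-Ur_s)\nonumber\\
&=\phi+\hs(yU'-xU)\,r=T_-(z)\,,
\end{align}
as required.

\subsection{The amplitudes for any spin}

We have shown that for any spin and any multipoles with $C_1=1$ the amplitudes
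\begin{equation}\label{amps}
A_S=A_0\,\Phi_\gamma\,,\qquad M_S^{\rm photo}=HA_0\,\Phi_g\,,\qquad M_S^{\rm grav}=YA_0^2\,\Phi_g
\end{equation}
are admissible. The last two share the same ratio, which proves Eq.~\eqref{allspin}. For equal helicities they also obey Eq.~\eqref{fact}. For opposite helicities,
\begin{equation}\label{defect}
\frac{M_S^{\rm photo}}{H}=\frac{M_S^{\rm grav}}{YA_0}=A_S-2e^2X^2W^2Z\,\Omega(x,y)\,.
\end{equation}
The necessary condition \eqref{master}, together with $C_1=1$, is therefore also sufficient.

The contact terms can be made Hermitian by averaging each amplitude with its Hermitian conjugate. The conjugate satisfies the same linear residue conditions, so the averaging preserves Eq.~\eqref{allspin}, and Eq.~\eqref{fact} when $\Omega=0$. For real $C_j$ one may average over parity in the same way.

Minimal coupling corresponds to $a=0$, $b=1$. In that case $R_\pm$ are second divided differences of the $n$th power, and
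\begin{equation}
\Omega_{\rm min}=h_{n-3}(1,\,1+y,\,1+y,\,1+z)\,,
\end{equation}
where $h_k$ is the complete homogeneous symmetric polynomial. Such polynomials also organize the minimal amplitudes of refs.~\cite{rootKerr,Kerr}. For $n\le2$ we have $\Omega_{\rm min}=0$, and Eq.~\eqref{solution} collapses to $(1+Z)^n$, the result of ref.~\cite{AHH}. The case $n=2$ is the factorization of ref.~\cite{BHPV}. For $n\ge3$ we have $\Omega_{\rm min}(0,0)=\binom n3$, so no contact terms can restore factorization for Kerr--Newman multipoles.

\section{The Factorizing Targets}\label{sec:targets}

We now solve Eq.~\eqref{master}, without assuming $C_1=1$. For $d\le n$, the part of $\Delta_\pm$ of degree $d$ is $n!/(n-d)!$ times the corresponding part of
\begin{align}
\delta_+&=\E\big[e^{az}-e^{ax+by}+y\,(a+b-2ab)\,e^{ax+by}\big]\,,\nonumber\\
\delta_-&=\E\big[e^{bz}-e^{ax+by}-x\,(a+b-2ab)\,e^{ax+by}\big]\,.
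\end{align}
Eq.~\eqref{master} therefore holds exactly when $x^2\delta_+-y^2\delta_-$ has no terms of degree $n+2$ or less.

Let $f_j=C_j/j!$, and introduce the formal series $f(v)=\sum f_jv^j$ and $\bar f(w)=\sum\bar f_jw^j$. With $x=-2v$ and $y=2w$, Eq.~\eqref{moments} gives $\E\,e^{ax+by}=e^{w-v}f(v)\bar f(w)$. Using $2(a+b-2ab)=1+(1-2a)(2b-1)$, we find
\begin{equation}
x^2\delta_+-y^2\delta_-=4(v-w)\,e^{w-v}F(v,w)\,,
\end{equation}
where
\begin{equation}\label{F}
F=\frac{v^2f(v-w)-w^2\bar f(w-v)}{v-w}+(vw-v-w)f(v)\bar f(w)+vw\,f'(v)\bar f'(w)\,.
\end{equation}
Writing $F=\sum F_{ij}v^iw^j$, the condition becomes
\begin{equation}\label{Fcond}
F_{ij}=0\qquad\text{for}\qquad i+j\le2S+1\,.
\end{equation}
The spin enters only through the range of the indices.

The coefficients $F_{i0}$ and $F_{0j}$ vanish identically. For $i,j\ge1$ and $N=i+j-1$,
\begin{align}
F_{ij}&=(-1)^j\binom{N-1}{j}f_N+(-1)^i\binom{N-1}{i}\bar f_N\nonumber\\
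&\quad+(ij-1)f_i\bar f_j+(f_i-f_{i-1})(\bar f_j-\bar f_{j-1})\,,\label{Fij}
\end{align}
so that $F_{ji}=\bar F_{ij}$. In particular
\begin{equation}
F_{11}=|f_1-1|^2\,,\qquad F_{j1}=(jf_j-f_{j-1})(\bar f_1-1)\,.
\end{equation}
The first of these forces $g=2$ and a vanishing electric dipole moment, which is Eq.~\eqref{c1}. All $F_{j1}$ and $F_{1j}$ then vanish. The remaining independent coefficients with $i+j\le6$ are
\begin{align}
F_{22}&=2\,\re f_3+4|f_2|^2-2\,\re f_2+1\,,\nonumber\\
F_{32}&=3f_4-\bar f_4+f_3(6\bar f_2-1)-f_2(\bar f_2-1)\,,\nonumber\\
F_{42}&=6f_5+\bar f_5+f_4(8\bar f_2-1)-f_3(\bar f_2-1)\,,\nonumber\\
F_{33}&=-8\,\re f_5+8|f_3|^2+|f_3-f_2|^2\,.\label{Flist}
\end{align}

\subsection{Spins 1, 3/2 and 2}

For spin 1 none of the coefficients in Eq.~\eqref{Flist} is constrained, so the electric and magnetic quadrupole moments are free. Spin $3/2$ requires $F_{22}=0$, which is Eq.~\eqref{c3}. Spin 2 also requires $F_{32}=0$, which is Eq.~\eqref{c4} and determines $C_4$ uniquely. In the last two cases $C_2$ and $\im C_3$ are free. The factorizing amplitudes are those of Eq.~\eqref{amps}.

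Two cases have shorter forms, which differ from Eq.~\eqref{solution} at most by contact terms vanishing at $t=0$. For spin 1, with $q=\E\,a^2=(C_2-1)/4$,
\begin{equation}
\Phi^{+-}=(1+Z)^2+q\,(z-Z)^2+\bar q\,Z^2-|q|^2\,t\,\big(\hu W^2+\hs W'^2\big)\,.
\end{equation}
For spin $3/2$ with $C_2=1$, and $q'=\E\,a^3=(1-C_3)/8$,
\begin{equation}\label{threehalf}
\Phi^{+-}=(1+Z)^3+q'(z-Z)^3-\bar q'Z^3-|q'|^2\,t\,\big(\hu\ell W^2+\hs\ell'W'^2\big)\,.
\end{equation}
All four residue conditions can be read off from Eq.~\eqref{table}.

Eq.~\eqref{threehalf} shows how the new solutions work. Its first term is the minimal amplitude, whose $Z^3$ term produces the well-known spurious pole of spin-$3/2$ QED. The octupole changes the coefficient of $Z^3$ to $1-2\,\re q'$. The pole cancels when $\re C_3=-3$, in agreement with Eq.~\eqref{c3}.

\subsection{Spin 5/2 and above}

For $S\ge5/2$ all four coefficients in Eq.~\eqref{Flist} must vanish. The last two each determine $\re f_5$, and their values never agree. Indeed, we show in Appendix~A that
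\begin{equation}\label{nogo}
F_{22}=F_{32}=0\qquad\Longrightarrow\qquad 7F_{33}+8\,\re F_{42}\ \ge\ \frac{23}{4}\,.
\end{equation}
This excludes every spin $S\ge5/2$, with or without parity violation, and completes the proof of the result stated in the introduction.

\subsection{Targets with color}

The same method decides when the non-Abelian relation of Bern, Carrasco and Johansson~\cite{BCJ} can hold. Let the gluon vertex of the target be Eq.~\eqref{T} times a color generator, and let the three-gluon vertex be that of Yang--Mills theory. The two color-ordered amplitudes add up to an admissible Compton amplitude, $A^{(s)}+A^{(u)}=A_S$. The relation $\hs A^{(s)}=\hu A^{(u)}$, which holds for a scalar, then gives $A^{(s)}=-\hu A_S/t$.

The gluon pole again imposes Eq.~\eqref{tcond}, and hence Eq.~\eqref{Fcond}. There is now one more condition. For equal helicities $A^{(s)}=-2e^2\alpha\,\Phi^{--}/(\hs\beta)$ must be regular at $\alpha=0$, so $\alpha^2\Phi^{--}$ must vanish there. By Eq.~\eqref{general}, any candidate has the form
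\begin{equation}
\alpha^2\Phi^{--}=\alpha^2\Phi_\gamma^{--}+\hs\hu\,\mathcal C'\,,
\end{equation}
where $\mathcal C'$ is a polynomial that vanishes at $\beta=0$. At $\alpha=0$ we have $\alpha U=-\alpha U'=\lambda_1^L\lambda_2^R$, and the new condition reads
\begin{equation}
\mathcal C'\big|_{\alpha=0}=z\,(\lambda_1^L\lambda_2^R)^2\,(r_s+r_u)\,.
\end{equation}
The paths in Eq.~\eqref{paths} show that this requires $r_s+r_u=0$. Conversely, if $r_s+r_u=0$ we may take $\mathcal C'=0$.

For $S\le1$ both $r_s$ and $r_u$ vanish, because their degree is at most $n-3$. For $S\ge3/2$ the constant term of $r_s+r_u$ is $n(n-1)(n-2)$ times
\begin{equation}
\E\,b^3+\E\,b^2-2(\E\,b^2)^2=\tfrac18\big(\bar C_3-\bar C_2^2-\bar C_2+1\big)\,.
\end{equation}
Setting this to zero and using Eq.~\eqref{c3} gives
\begin{equation}
2(\re C_2)^2-\re C_2+1+(\im C_2)^2=0\,,
\end{equation}
which has no solution. The four-point non-Abelian relation can therefore hold if and only if $S\le1$ and Eq.~\eqref{c1} is satisfied, with the quadrupole free.

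This establishes, for a single particle of finite spin and with arbitrary contact terms, the pattern seen in the classical ansatz of ref.~\cite{VHL}. It also shows that our solutions at spins $3/2$ and $2$ cannot be reached by imposing color-kinematics duality on such a target.

\section{The Cross Sections}\label{sec:cross}

The factors $H$ and $YA_0$ do not depend on the spin state of the target, so the amplitude relations carry over to polarized and unpolarized cross sections. Restore the mass, let $\theta_L$ be the laboratory scattering angle, and put $\varrho=4\pi Gm^2/e^2$. For physical momenta $|X|^2=m^4-su=-m^2t\cot^2(\theta_L/2)$, and hence $|H|^2=\varrho\cot^2(\theta_L/2)$. We label by ``p'' and ``r'' the parts of a cross section in which the helicity of the massless quantum preserves or reverses its sign. In our all-incoming convention these are the opposite-helicity and equal-helicity amplitudes, respectively.

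For all the factorizing amplitudes of section~\ref{sec:targets}, at any energy,
\begin{align}
\frac{d\sigma^{\rm photo}}{d\Omega_L}&=\varrho\,\cot^2\frac{\theta_L}{2}\;\frac{d\sigma^{\rm Comp}}{d\Omega_L}\,,\nonumber\\
\frac{d\sigma^{\rm grav}}{d\Omega_L}&=\varrho^2\left[\cot^4\frac{\theta_L}{2}\;\frac{d\sigma_{\rm p}^{\rm Comp}}{d\Omega_L}+\frac{d\sigma_{\rm r}^{\rm Comp}}{d\Omega_L}\right].
\end{align}
For the amplitudes of Eq.~\eqref{amps}, at any spin, Eq.~\eqref{allspin} gives
\begin{equation}
\frac{d\sigma^{\rm grav}}{d\Omega_L}=\varrho\left[\cot^2\frac{\theta_L}{2}\;\frac{d\sigma_{\rm p}^{\rm photo}}{d\Omega_L}+\tan^2\frac{\theta_L}{2}\;\frac{d\sigma_{\rm r}^{\rm photo}}{d\Omega_L}\right].
\end{equation}
At low energy and fixed angle $\Phi_g\to1$, and we recover the universal gravitational cross sections of ref.~\cite{BHPV}.

\section{Conclusion}

Ref.~\cite{BHPV} established the factorization of graviton photoproduction and gravitational Compton scattering for a minimally coupled spin-1 target. We have shown that this property is equivalent to one polynomial identity on the multipole moments, Eq.~\eqref{master}, together with equality of the electromagnetic and gravitational coefficients. The identity says that a contact term must take a single value where the two branches of $t=0$ meet. Its Hermitian solutions form continuous families at spins $1$, $3/2$ and $2$, and there are none at higher spin. At every spin the two gravitational amplitudes can still be chosen proportional, and Eq.~\eqref{defect} gives their departure from the Compton amplitude.

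These are statements about four-point tree amplitudes in an effective theory. We have not addressed higher multiplicity, or whether the couplings of Eq.~\eqref{family} have an ultraviolet completion. The bound $S\le2$ also assumes that no second state of the same mass is exchanged. Degenerate multiplets, such as the levels of a string, change the residues in Eq.~\eqref{su} and need a separate analysis.

\appendix
\section{Proof of the inequality (\ref{nogo})}

Write $f_2=\rho+i\eta$ and $f_3=\tau+i\zeta$, with all four parameters real. The equations $F_{22}=F_{32}=0$ give
\begin{align}
\tau&=-2\rho^2-2\eta^2+\rho-\tfrac12\,,\label{tau}\\
2\,\re f_4&=-\tau(6\rho-1)-6\zeta\eta+\rho^2+\eta^2-\rho\,,\nonumber\\
4\,\im f_4&=-\zeta(6\rho-1)+6\tau\eta-\eta\,.\nonumber
\end{align}
The coefficient $f_5$ cancels in the combination $\Sigma=7F_{33}+8\,\re F_{42}$, leaving
\begin{equation}
\Sigma=56|f_3|^2+7|f_3-f_2|^2+8(8\rho-1)\,\re f_4+64\eta\,\im f_4-8\tau(\rho-1)-8\zeta\eta\,.
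\end{equation}
Eliminating $f_4$, we obtain
\begin{align}
\Sigma&=63\tau^2+\tau\big(96\eta^2-192\rho^2+34\rho+4\big)+32\rho^3-29\rho^2+4\rho\nonumber\\
&\quad+\eta^2(32\rho-13)+63\zeta^2+18\zeta\eta(1-16\rho)\,.
\end{align}
With $\tau$ taken from Eq.~\eqref{tau}, this becomes
\begin{align}
\Sigma&=636\rho^4-480\rho^3+282\rho^2-72\rho+\tfrac{55}{4}\nonumber\\
&\quad+60\eta^4+\eta^2\big(696\rho^2-192\rho+57\big)+63\zeta^2+18\zeta\eta(1-16\rho)\,.
\end{align}
Completing squares gives
\begin{align}
\Sigma&=\tfrac{23}{4}+2(9\rho-2)^2+12\rho^2\big(53\rho^2-40\rho+10\big)+60\eta^4\nonumber\\
&\quad+\tfrac67\,\eta^2\big(428\rho^2-176\rho+65\big)+\tfrac97\big[7\zeta+\eta(1-16\rho)\big]^2\,.
\end{align}
The two quadratics in $\rho$ have discriminants $-520$ and $-80304$, so both are positive. Every term after the first is therefore nonnegative, and $\Sigma\ge23/4$.

\end{document}
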